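\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{conj}[theor]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\newtheorem{question}[theor]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\widehat H}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Sparse Li\'enard equations]{Sparse Li\'enard equations, small limit cycles, and the Christopher--Lynch conjectures}
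\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C07, 34C23, 14H20}

\begin{abstract}
We disprove the conjecture of Christopher and Lynch that the maximal number of small limit cycles of $\ddot x+f(x)\dot x+g(x)=0$ is symmetric in the degrees of $f$ and $g$, and their conjectural formula for the maximal order of a weak focus. For every fixed $\deg f$, we find this maximal order up to a bounded error. It is asymptotically symmetric exactly when $\deg f\leqslant 7$.

The counterexamples are weak foci of order and cyclicity $n+3$, with $\deg f=8$ and $\deg g=n\equiv1\pmod 3$. The proofs combine Chebyshev deformations of sparse polynomials, Wronskians over a valued field, and representations of permutation groups containing a full cycle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the limit cycles born from one nondegenerate equilibrium of the Li\'enard equation
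\begin{equation}\label{eqL}
\ddot x+f(x)\dot x+g(x)=0,\qquad \deg f\leqslant m,\quad \deg g\leqslant n.
\end{equation}

\subsection{Small limit cycles}
Assume that $f(0)=g(0)=0<g'(0)$, so that the origin is a weak focus or a center. Its {\it cyclicity} is the largest number of limit cycles that can bifurcate from it under perturbations of $f$ and $g$ within the same degree bounds. The local version of Hilbert's 16th problem for \eqref{eqL} asks for the maximal cyclicity $\HH(m,n)$. A companion problem asks for the maximal order $\kappa_\R(m,n)$ of a weak focus, and for its analogue $\kappa_\C(m,n)$ with complex coefficients (see Definition \ref{deford}).

It is known that $\HH(m,1)=\lfloor m/2\rfloor$, see \cite{BL}, and that $\HH(m,2)=\HH(2,m)=\lfloor(2m+1)/3\rfloor$, see \cite{CL} and \cite{Han}. For arbitrary $m,n\geqslant2$, Han, Tian and Yu \cite{HTY} proved
\begin{equation}\label{eqHTY}
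\HH(m,n)\geqslant\max\Bigl\{\Bigl\lfloor\frac{m-2}3\Bigr\rfloor+\Bigl\lfloor\frac{2n+1}3\Bigr\rfloor,\ \Bigl\lfloor\frac{n-2}3\Bigr\rfloor+\Bigl\lfloor\frac{2m+1}3\Bigr\rfloor\Bigr\},
\end{equation}
and Borodzik and \.Zo\l\k{a}dek \cite{BZ} gave upper bounds quadratic in $(m,n)$. Christopher and Lloyd \cite{CLl} showed that the roles of $f$ and $g$ can be exchanged under the restriction $f'(0)\ne0$. Christopher and Lynch \cite{CL} made the following predictions, see also \cite{BZ}.

\begin{conj}\label{conjCL}
1) The numbers $\HH(m,n)$ and $\kappa_\C(m,n)$ are symmetric in $m$ and $n$.

2) For $2\leqslant m<n$, we have $\kappa_\C(m,n)=m+n-2-\bigl\lfloor\frac{n+1}{m+1}\bigr\rfloor$.
\end{conj}

The latter expression counts the essential parameters of the equation. We show that both parts are false.

\begin{theor}\label{thmain}
1) For every $n\equiv1\pmod3$, there is an equation \eqref{eqL} with $f=6x^5+9x^8$ and $\deg g=n$ that has a weak focus of order and cyclicity $n+3$. Hence, for all $m\geqslant8$ and $n\geqslant1$, the numbers $\HH(m,n)$ and $\kappa_\R(m,n)$ are at least $n+1$.

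2) For all $m\geqslant 8$ and $n\geqslant1$, we have
$$\HH(m,n)-\HH(n,m)\geqslant\frac{n+1}{m+1}-\frac{m^2+m-3}2,$$
and the same holds for $\kappa_\R$ and $\kappa_\C$.

3) In particular, both parts of Conjecture \ref{conjCL} fail whenever $m\geqslant8$ and $n\geqslant m^3$.
\end{theor}

More precise statements are given in Theorems \ref{thex} and \ref{thup}. For instance, they yield
$$\HH(8,292)\geqslant295>294\geqslant\HH(292,8).$$
For $(m,n)=(8,37)$, they give a focus of order 40 that produces 40 real limit cycles, while the conjectured maximal order is 39.

\begin{rem}
1. These two examples remain valid if the degrees in \eqref{eqL} are required to be exactly $m$ and $n$. They also remain valid if centers are excluded from the definition of $\HH$.

2. The bound $\HH(m,n)\geqslant n+1$ improves \eqref{eqHTY} for all $n\geqslant m\geqslant8$. Larger numbers are known for limit cycles in the whole plane, see e.g. \cite{HR}, but those cycles are not born from one nondegenerate equilibrium.
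\end{rem}

\subsection{Orders of weak foci}
Neither the degree 8 nor the growth rate $n$ of the foci in Theorem \ref{thmain} can be improved, in the following sense.

\begin{theor}\label{thasym}
Fix $m\geqslant 1$ and let $n\to\infty$. Then, for $\kappa=\kappa_\R$ and for $\kappa=\kappa_\C$, we have
$$\kappa(n,m)=\frac{m}{m+1}\,n+O(1),\qquad
\kappa(m,n)=\begin{cases}\frac{m}{m+1}\,n+O(1)&\text{if } m\leqslant7,\\ n+O(1)&\text{if }m\geqslant8.\end{cases}$$
\end{theor}

See Theorem \ref{thfoci} for explicit error terms. The cyclicity of a weak focus is at most its order, so, for fixed $m\geqslant8$, the maximal cyclicity of a weak focus is $n+O(1)$ as well. Our upper bound for fixed $\deg g$ covers both foci and centers, but the one for fixed $\deg f$ covers only foci. Thus the following is left open.

\begin{question}
Is it true that $\HH(m,n)=n+O(1)$ for every fixed $m\geqslant8$? In other words, can a center produce substantially more limit cycles than any weak focus?
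\end{question}

\subsection{Structure of the paper}
Section \ref{sfull} contains the definitions and the detailed versions of the results. We construct the foci in Section \ref{sfoci} and their limit cycles in Section \ref{scycles}. The upper bounds are proved in Section \ref{swr} for fixed $\deg g$, and in Section \ref{smon} for fixed $\deg f$.

The construction beats the parameter count for the following reason. Let $F$ and $G$ be the primitives of $f$ and $g$. Adding a power of $F$ to $G$ does not change the order of the focus, so for $\deg F=9$ about one ninth of the coefficients of $G$ are useless. We take $F\in\R[x^3]$ and $G\in x^2\R[x^3]$. This divides both the number of parameters and the number of conditions by three. However, the powers of $F$ lie outside $x^2\R[x^3]$, so none of the remaining parameters is lost in this way.

\section{Weak foci and their cyclicity}\label{sfull}

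\subsection{The order of a focus}
Let $F$ and $G$ be the primitives of $f$ and $g$ vanishing at 0. The equation \eqref{eqL} is equivalent to the system $\dot x=y-F(x)$, $\dot y=-g(x)$, whose orbits satisfy
\begin{equation}\label{eqform}
(y-F)\,dy+dG=0.
\end{equation}
If $g(0)=0\ne g'(0)$, then $2G=z^2$ for a local coordinate $z$ on the $x$-line. Denote by $F^+$ and $F^-$ the even and odd parts of $F$ as a function of $z$.

\begin{defin}\label{deford}
Let $f$ and $g$ be real or complex polynomials with $f(0)=g(0)=0\ne g'(0)$. The origin is a {\it center} if $F^-\equiv0$, and a {\it weak focus of order $k$} if $F^-$ has a zero of order $2k+1$. In the real case, we assume $g'(0)>0$.
\end{defin}

This agrees with the usual definition in terms of the return map: see \cite{Ch}, \cite{CL}, \cite{Han}, or the proof of Lemma \ref{lemarc} below. Geometrically, $k$ is the $\delta$-invariant of the plane curve germ $x\mapsto(F(x),G(x))$. We put $\kappa_\R=\kappa_\C=0$ for $m=n=1$, when there are no weak foci.

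The order can also be read in a coordinate adapted to $F$.

\begin{lemma}\label{lemswitch}
Let $F=u^j$ for a local coordinate $u$. If $j$ is odd, then $2k+1=j$. If $j$ is even, then
$$2k+1=N+j-2,$$
where $N$ is the least odd exponent in the expansion of $G$ in powers of $u$. If $j$ is even and there is no such exponent, then the origin is a center.
\end{lemma}

\begin{proof}
The case of odd $j$ is clear. The least even exponent of the series $z(u)=\sqrt{2G}$ is $N-1$, and the same holds for the inverse series $u(z)=u^-(z)+u^+(z)$. For even $j$, the odd part of $u^j$ has the same leading term as $j(u^-)^{j-1}u^+$, whose order is $(j-1)+(N-1)$. If $G$ is even in $u$, then $u^+\equiv0$.
\end{proof}

\subsection{The counterexamples}
Choose an integer $b\geqslant0$ and put
\begin{equation}\label{eqnot}
n=3b+1,\qquad N=6b+5,\qquad F_0=x^6+x^9,\qquad u=x(1+x^3)^{1/6}.
\end{equation}

\begin{theor}\label{thex}
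1) There is a unique real polynomial
$$G_0=\tfrac12x^2+a_1x^5+a_2x^8+\dots+a_bx^{3b+2}$$
whose expansion in powers of $u$ has no odd exponents below $N$. Its degree is exactly $n+1$, and $(F_0,G_0)$ defines a weak focus of order $n+3$.

2) There is a real analytic family of polynomials $(F_\e,G_\e)$ of degrees $9$ and $n+1$ such that, for small $\e\ne0$, the equation $\ddot x+F'_\e(x)\dot x+G'_\e(x)=0$ has $n+3$ hyperbolic limit cycles shrinking to the origin as $\e\to0$.
\end{theor}

\begin{exa}
For $b=1$, we get $G_0=x^2/2+x^5/6$. Thus the equation
$$\ddot x+(6x^5+9x^8)\dot x+x+\tfrac56x^4=0$$
has a weak focus of order 7.
\end{exa}

\subsection{The upper bounds}

\begin{theor}\label{thup}
For all $m,n\geqslant1$, both $\HH(m,n)$ and $\kappa_\C(m,n)$ are at most
$$\frac{n}{n+1}(m+1)+\frac{n^2+n-3}2.$$
\end{theor}

\begin{theor}\label{thfoci}
Put $c_m=\frac m{m+1}$ for $m\leqslant7$ and $c_m=1$ for $m\geqslant8$. For $n\geqslant m\geqslant1$, we have

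1) $\kappa_\R(n,m)\geqslant\frac m{m+1}(n+1)-1$ and $\kappa_\R(m,n)\geqslant c_m(n+1)-1$;

2) $\kappa_\C(m,n)\leqslant c_m(n+1)+(m+1)^2$.
\end{theor}

Theorem \ref{thmain}.1 follows from Theorem \ref{thex}, because the cyclicity of a focus does not exceed its order (Lemma \ref{lemarc}). Subtracting the bound of Theorem \ref{thup}, with $m$ and $n$ exchanged, gives Part 2. For $n\geqslant m^3$, we have $\frac{n+1}{m+1}\geqslant m^2-m+1$, which gives Part 3. Theorem \ref{thasym} follows from Theorems \ref{thup} and \ref{thfoci}.

\section{Proof of Theorem \ref{thex}.1 on sparse weak foci: the Fuchs relation}\label{sfoci}

Put $A(s)=s^2+s^3$ and $v=s\sqrt{1+s}$. For $s=x^3$, we have $v=u^3$ and $F_0=A(s)=u^6$. The following lemma is proved by the classical count of zeros and poles of a Wronskian.

\begin{lemma}\label{lemfuchs}
Let $\alpha\in\{1/3,2/3\}$, and let $\varphi\ne0$ be a polynomial of degree $d$. In the expansion
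$$s^\alpha\varphi(s)=v^\alpha\sum_{i\geqslant0}b_iv^i,$$
both even and odd $i$ occur. The least even index $i_0$ and the least odd index $i_1$ that occur satisfy $i_0+i_1\leqslant2d+1$.
\end{lemma}

\begin{proof}
Let $s_1,s_2,s_3$ be the roots of $A(s)=h$, with $s_1,s_2\to0$ and $s_3\to-1$ as $h\to0$. Put $y_a=s_a^\alpha\varphi(s_a)$. These functions branch only at $h=0,\,4/27,\,\infty$. Analytic continuation permutes them transitively, up to multiplication by cube roots of unity.

Two turns around $h=0$ multiply $y_1$ and $y_2$ by $e^{2\pi\sqrt{-1}\alpha}\ne1$ and preserve $y_3$. So $y_3$ cannot occur in a linear relation between the $y_a$. By transitivity, no $y_a$ can. Hence the Wronskian $W$ of $y_1,y_2,y_3$ with respect to $h$ is nonzero, and $W^6$ is a rational function with no finite poles outside $\{0,4/27\}$.

Near $h=0$, the roots $s_1$ and $s_2$ correspond to $v=\pm h^{1/2}$. So the span of $y_1,y_2$ is generated by the two series $\sum b_ih^{(\alpha+i)/2}$, taken over even and over odd $i$. Thus both series are nonzero, and the order of $W$ at 0 is at least $\alpha+(i_0+i_1)/2-3$.

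Near $h=4/27$, the $y_a$ are power series in $(h-4/27)^{1/2}$. Choosing a basis of their span with distinct orders, we see that the order of $W$ is at least $0+\frac12+1-3=-\frac32$.

Near infinity, each $y_a$ is $h^{(\alpha+d)/3}$ times a power series in $h^{-1/3}$. In the same way, the degree of $W$ is at most $\alpha+d-(0+\frac13+\frac23)-3$.

The degree equals the sum of the orders at all finite points. Therefore
$$\alpha+\frac{i_0+i_1}2-\frac92\leqslant\alpha+d-4.\qedhere$$
\end{proof}

For the next section, we need a space slightly larger than the one in Theorem \ref{thex}.1. Put
$$V_0=\operatorname{span}_\R\{x^i\mid 1\leqslant i\leqslant3b+2,\ 3\nmid i\},\qquad I=\{2\}\cup\{i\mid 0<i<N,\ \gcd(i,6)=1\}.$$
Note that $\dim V_0=|I|=2b+2$.

\begin{prop}\label{propiso}
The map $V_0\to\R^I$ sending a polynomial to its Taylor coefficients at $u^i$, $i\in I$, is an isomorphism. If these coefficients are $1/2$ for $i=2$ and zero for odd $i\in I$, then the polynomial lies in $x^2\R[x^3]$, has degree $3b+2$, and has a nonzero coefficient at $u^N$.
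\end{prop}

\begin{proof}
Write an element of $V_0$ as $x\varphi_1(x^3)+x^2\varphi_2(x^3)$ with $\deg\varphi_1,\deg\varphi_2\leqslant b$. Assume that its coefficients vanish for all odd $i\in I$. The two summands are series in the monomials $u^{1+3i}$ and $u^{2+3i}$ respectively, so each of them satisfies this assumption.

If $\varphi_1\ne0$, then we have $i_0\geqslant2b+2$ in Lemma \ref{lemfuchs} with $\alpha=1/3$, which is impossible. If $\varphi_2\ne0$, then we have $i_1\geqslant2b+1$ in the same lemma with $\alpha=2/3$. This forces $i_0=0$, $i_1=2b+1$ and $\deg\varphi_2=b$. So the coefficients at $u^2$ and $u^N$ are nonzero. In particular, the map is injective, and hence bijective.
\end{proof}

The polynomial described in the proposition is $G_0$. Lemma \ref{lemswitch} with $j=6$ gives $2k+1=6b+9$, that is $k=n+3$. This proves Theorem \ref{thex}.1.

\section{Chebyshev deformations, and limit cycles of sparse foci}\label{scycles}

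For large $n$, our focus has more Lyapunov quantities to unfold than there are essential parameters, so they cannot be perturbed independently. We produce all the cycles at once, by deforming $u^3$ into a Chebyshev polynomial. This device is borrowed from Gusein-Zade's construction of real morsifications \cite{GZ}.

We keep the notation \eqref{eqnot}. Denote by $T_i$ and $U_i$ the Chebyshev polynomials of the two kinds, and by $L_i$ the Legendre polynomials.

\subsection{Two facts on orthogonal polynomials}

\begin{lemma}\label{lemQ}
There is a polynomial $Q=\sum q_iT_i$ of degree $N$, with $q_i=0$ unless $\gcd(i,6)=1$, such that
$$T_6'(\xi)\,Q(\xi)+\xi\, T_3(\xi)=\xi\, T_{N+4}(\xi).$$
\end{lemma}

\begin{proof}
For $\xi=\cos\theta$, the equation reads
$$Q(\cos\theta)=-\frac{\sin2\theta}6\cdot\frac{\sin3(b+1)\theta\,\sin3(b+2)\theta}{\sin6\theta}.$$
One of $b+1$ and $b+2$ is even, so the last fraction is a trigonometric polynomial in $3\theta$. Hence the right hand side is an even trigonometric polynomial of degree $N$, with no frequencies divisible by 3. The polynomial $Q$ is odd, because $T_6'$ is odd and the other two terms of the equation are even.
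\end{proof}

\begin{lemma}\label{lemM}
The polynomial
$$J(\rho)=\frac1{2\pi}\int_0^{2\pi}\rho\cos\theta\;T_{N+4}(\rho\cos\theta)\,d\theta$$
has $n+3$ simple zeros in $(0,1]$.
\end{lemma}

\begin{proof}
Averaging the generating function $(1-2t\rho\cos\theta+t^2)^{-1}$ of the $U_i(\rho\cos\theta)$ over $\theta$, we get $\bigl(1-2(2\rho^2-1)t^2+t^4\bigr)^{-1/2}$. Thus the average of $U_{2i}(\rho\cos\theta)$ is $L_i(\sigma)$, where $\sigma=2\rho^2-1$. Since $N+4=2n+7$ and $4\xi T_{2n+7}=U_{2n+8}-U_{2n+4}$, we obtain
$$4J=L_{n+4}(\sigma)-L_{n+2}(\sigma)=\frac{2n+7}{(n+3)(n+4)}\,(\sigma^2-1)\,L'_{n+3}(\sigma).$$
The polynomial $L'_{n+3}$ has $n+2$ simple zeros in $(-1,1)$, and $\sigma=1$ is one more simple zero.
\end{proof}

\subsection{The deformation}
Let $s=S(v)$ be the series inverse to $v=s\sqrt{1+s}$, so that $A(S(v))=v^2$. The family $S(u^3-3\e^2u)$ is a real analytic deformation of the function $S(u^3)=x^3$. The deformation $x^3-3ax+a'$ of $x^3$ is versal (see \cite{CFU} or \cite[\S8]{AGV}). This gives real analytic germs $X(u,\e)$, $a(\e)$, $a'(\e)$, with $a(0)=a'(0)=0$, such that
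\begin{equation}\label{eqP}
P_\e\bigl(X(u,\e)\bigr)=S(u^3-3\e^2u),\qquad\text{where } P_\e(x)=x^3-3a(\e)x+a'(\e),
\end{equation}
and $X(u,0)$ is inverse to the coordinate change in \eqref{eqnot}. From now on, we regard polynomials in $x$ as functions of $(u,\e)$ by substituting $x=X(u,\e)$.

For an analytic germ $\psi(u,\e)$ and $i\geqslant1$, put
$$\gamma_i(\psi)=\frac1{\pi\e^i}\int_0^\pi\psi(2\e\cos\theta,\e)\cos i\theta\,d\theta.$$
The function $\cos i\theta$ is orthogonal to $\cos^l\theta$ for $l<i$. Hence $\gamma_i(\psi)$ is analytic in $\e$, and its value at $\e=0$ is the coefficient of $\psi(u,0)$ at $u^i$.

Let $V_\e$ be the space with the basis
$$xP_\e^{\,l},\quad (x^2-2a(\e))P_\e^{\,l},\qquad l=0,\dots,b.$$
For $\e=0$, this is the space $V_0$ of Section \ref{sfoci}. Every element of $V_\e$ sums to zero over every fiber of $P_\e$, because $x$ and $x^2-2a(\e)$ do. By \eqref{eqP}, the three points $u=2\e\cos(\theta+2\pi l/3)$, $l=0,1,2$, form such a fiber. Therefore
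\begin{equation}\label{eqtrace}
\gamma_i=0\ \text{ on }V_\e\quad\text{whenever }3\mid i.
\end{equation}

Let $\gamma\ne0$ be the coefficient of $G_0$ at $u^N$, and put $c=\gamma/(2q_N)$. By Proposition \ref{propiso}, for small $\e$ there is a unique $G_\e\in V_\e$ with
\begin{equation}\label{eqG}
\gamma_2(G_\e)=\tfrac12,\qquad\gamma_i(G_\e)=2c\,q_i\,\e^{N-i}\quad\text{for odd }i\in I.
\end{equation}
It depends analytically on $\e$ and equals $G_0$ for $\e=0$. Finally, we put
$$F_\e=A(P_\e)-c\,\e^{N+1}P_\e.$$

\begin{lemma}\label{lemG}
Under the substitution $u=2\e\xi$, we have
$$G_\e=\mathrm{const}+4\e^2\bigl(E(\xi,\e)+c\,\e^{N-2}\,\widetilde Q(\xi,\e)\bigr).$$
Here $E$ and $\widetilde Q$ are analytic for bounded $\xi$ and small $\e$, vanish at $\xi=0$, and are respectively even and odd in $\xi$. Moreover, $E(\xi,0)=\xi^2/2$ and $\widetilde Q(\xi,0)=Q(\xi)$.
\end{lemma}

\begin{proof}
The claim on the even part holds because $G_0=u^2/2+\cdots$. Subtract $4c\,\e^NQ(\xi)$ from the odd part, and expand the difference as $\sum_l\e^lp_l(\xi)$. Each $p_l$ is an odd polynomial of degree at most $l$.

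By \eqref{eqtrace}, \eqref{eqG} and Lemma \ref{lemQ}, the Chebyshev expansion of $p_l$ contains no $T_i$ with $i<N$. Thus $p_l=0$ for $l<N$, and $p_N$ is a multiple of $T_N$. The coefficient of $p_N$ at $\xi^N$ is $2^N\gamma-4c\,q_N2^{N-1}=0$, so $p_N=0$ too.
\end{proof}

\subsection{Proof of Theorem \ref{thex}.2}
Substitute $u=2\e\xi$ and $y=2\e\eta$ into the equation \eqref{eqform} for $(F_\e,G_\e)$. By \eqref{eqP}, we have
$$P_\e=S\bigl(2\e^3T_3(\xi)\bigr)=2\e^3\,\widetilde T(\xi,\e),\qquad A(P_\e)=2\e^6\bigl(1+T_6(\xi)\bigr),$$
where $\widetilde T$ is analytic and $\widetilde T(\xi,0)=T_3(\xi)$. After division by $4\e^2$, the equation becomes
\begin{equation}\label{eqscaled}
dH=\bigl(\mu_1(1+T_6)+\mu_3\widetilde T\bigr)\,d\eta,\qquad H=\frac{\eta^2}2+E+\mu_2\widetilde Q,
\end{equation}
where
\begin{equation}\label{eqmu}
\mu_1=\e^5,\qquad\mu_2=c\,\e^{N-2},\qquad\mu_3=-\mu_1\mu_2.
\end{equation}

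For a moment, treat $\e,\mu_1,\mu_2,\mu_3$ as independent small parameters. When they all vanish, the orbits of \eqref{eqscaled} are circles. Choose $\rho_0>0$ below all positive zeros of $J$. For $\rho\in[\rho_0,2]$, let $D$ be the increment of $H$ along one counterclockwise turn of the orbit through $(\xi,\eta)=(0,\rho)$. It is analytic in $\rho$ and in the parameters. Since $H=\eta^2/2$ on the line $\xi=0$, simple zeros of $D$ give hyperbolic limit cycles.

If $\mu_3=\mu_1=0$, then $H$ is a first integral. If $\mu_3=\mu_2=0$, then the equation is invariant under $\xi\mapsto-\xi$. In both cases $D\equiv0$, so
$$D=\mu_1\mu_2D_1+\mu_3D_2$$
with analytic $D_1$ and $D_2$. Let us compute them at the zero value of the parameters, writing $\xi=\rho\cos\theta$ and $\eta=\rho\sin\theta$. First,
$$D_2=\frac{\partial D}{\partial\mu_3}=\oint T_3(\xi)\,d\eta=\int_0^{2\pi}\xi\,T_3(\xi)\,d\theta.$$
Next, for $\e=\mu_1=\mu_3=0$, Green's formula gives
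$$\frac{\partial D}{\partial\mu_1}=\oint_{H=\rho^2/2}(1+T_6)\,d\eta=\iint T_6'(\xi)\,d\xi\,d\eta,$$
where the double integral is taken over the interior of the oval. The polar radius of this oval is $\rho-\mu_2Q(\rho\cos\theta)/\rho+O(\mu_2^2)$. Hence
$$D_1=\frac{\partial^2D}{\partial\mu_1\partial\mu_2}=-\int_0^{2\pi}T_6'(\xi)\,Q(\xi)\,d\theta.$$

Now impose \eqref{eqmu}. The function $D/(\mu_1\mu_2)=D_1-D_2$ is analytic in $(\rho,\e)$, and equals $-2\pi J(\rho)$ at $\e=0$ by Lemma \ref{lemQ}. By Lemma \ref{lemM} and the implicit function theorem, it has $n+3$ simple zeros for small $\e$. The corresponding limit cycles lie within distance $O(\e)$ from the origin of the $(x,y)$-plane. \hfill$\square$

\section{Cyclicity of centers, and Wronskians over a valued field}\label{swr}

In this section we prove Theorem \ref{thup}. The function $F^-$ is a zero-dimensional Abelian integral in the sense of \cite{GM}, and Wronskians are a standard tool for bounding multiplicities of Abelian integrals, see e.g. \cite{Mar}. To cover centers, we need a bound that survives a degeneration of the parameters.

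\subsection{Reduction to arcs}
The following lemma is a form of known results (cf. \cite{CL}, \cite{Han}, \cite{Rou}). We include a proof.

\begin{lemma}\label{lemarc}
Assume that the origin has cyclicity at least $l\geqslant1$ for an equation \eqref{eqL}. Then this equation has a real analytic deformation with a parameter $\e$, preserving the degree bounds and the condition $g(0)=0$, such that
\begin{equation}\label{eqarc}
F^-(z,\e)=\e^{v}\,\Phi(z,\e),\qquad\Phi(z,0)=\beta z^{2k+1}+\cdots,\quad\beta\ne0,
\end{equation}
with $\Phi$ analytic and $k\geqslant l$. In particular, the cyclicity of a weak focus is at most its order.
\end{lemma}

\begin{proof}
Translating $x$, we may consider only the perturbations with $g(0)=0$. In the coordinates $z=\rho\cos\theta$, $y=\rho\sin\theta$, the equation \eqref{eqform} reads
$$\frac{d\rho}{d\theta}=\frac{F\cos\theta}{1-\rho^{-1}F\sin\theta}.$$
Its displacement $\Delta=\rho(2\pi)-\rho(0)$ is analytic in the initial value $\rho$ and in the coefficients of $f$ and $g$. Consider the tuples $(f,g,\rho_1,\dots,\rho_l)$ such that $\Delta\not\equiv0$ and $0<\rho_1<\dots<\rho_l$ are zeros of $\Delta$. They form a semianalytic set, which accumulates at the given equation with all $\rho_i=0$.

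The curve selection lemma provides an analytic arc in this set, tending to that point. Along the arc, $F^-\not\equiv0$, since otherwise the symmetry $z\mapsto-z$ would give $\Delta\equiv0$. This defines $v$ and $k$. Each of the $l$ cycles crosses both halves of the $z$-axis, and $\Delta(0)=0$. So $\Delta$ has at least $2l+1$ real zeros tending to 0 as $\e\to0$.

Replace $F$ by $F^++\mu\Phi$ with an independent parameter $\mu$. Then $\Delta\equiv0$ for $\mu=0$. For $\e=0$ and any $\mu$ such that $F=O(z^2)$, the $\mu$-derivative of the right hand side of the equation is $\beta\rho^{2k+1}\cos^{2k+2}\theta+O(\rho^{2k+2})$. The variational equation then gives
$$\frac{\partial\Delta}{\partial\mu}=\beta\rho^{2k+1}\int_0^{2\pi}\cos^{2k+2}\theta\,d\theta+O(\rho^{2k+2}).$$
If $v>0$, we use this formula at $\mu=0$. If $v=0$, then $k\geqslant1$, and we integrate it over $\mu\in[0,1]$. In both cases, along the arc, $\e^{-v}\Delta$ converges in a complex disc to a function with a zero of order exactly $2k+1$. By the Hurwitz theorem, $l\leqslant k$. For a weak focus, we have $v=0$, and $k$ is its order.
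\end{proof}

\subsection{Exponents of a space of algebraic functions}
Consider the algebraically closed fields
$$\K=\bigcup_{i\geqslant1}\C((\e^{1/i}))\ \subset\ \Omega=\bigcup_{i\geqslant1}\C((h^{1/i}))((\e^{1/i})).$$
For a nonzero $y\in\Omega$, let $v(y)$ be the least exponent of $\e$ in $y$, and let $o(y)$ be the least exponent of $h$ in the coefficient at $\e^{v(y)}$. Then $w=(v,o)$ is a valuation with values in the lexicographically ordered group $\Q^2$.

Wronskians are taken with respect to $d/dh$, whose field of constants is $\K$. If $o(y_1),\dots,o(y_t)$ are distinct, then
\begin{equation}\label{eqwr}
w\bigl(\Wr(y_1,\dots,y_t)\bigr)=\sum_iw(y_i)-\Bigl(0,\binom t2\Bigr),
\end{equation}
because the leading terms contribute the Vandermonde determinant of the numbers $o(y_i)$.

\begin{prop}\label{propwr}
Let $P,Q\in\K[x]$, with $\deg P=p\geqslant2$ and $\deg Q\leqslant q$. Let $x_1,\dots,x_p\in\Omega$ be the roots of $P(x)=h$. Let $M$ be an $r$-dimensional subspace of the $\K$-span of $Q(x_1),\dots,Q(x_p)$, invariant under the Galois group over $\K(h)$. Then $o$ takes exactly $r$ values on $M\setminus0$, and they can be numbered so that, for $t=1,\dots,r$,

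1) $o_1+\dots+o_t\leqslant tq/p+(p-1)(t-1)$;

2) $o_t\leqslant tq/p+(t-1)(p-t/2)$.
\end{prop}

Some of the $o_i$ may be negative, so Part 2 does not follow from Part 1. The point of the proof is to find a numbering for which all partial sums are bounded from below as well.

\begin{proof}
{\it Step 1: the numbering.} Choose a finite Galois invariant set $Y$ spanning $M$. Let $z_1$ be its element with the least $w$, and put $o_1=o(z_1)$. For every $y\in Y$, choose $c\in\K$ so that $y-cz_1$ has no terms containing $h$ to the power $o_1$. If $c\ne0$, then the leading monomial of $cz_1$ occurs in $y$, so $w(cz_1)\geqslant w(y)\geqslant w(z_1)$. Thus $v(c)\geqslant0$ and $w(y-cz_1)\geqslant w(z_1)$.

Repeat this elimination with the nonzero elements $y-cz_1$, and so on. We get a basis $z_1,\dots,z_r$ of $M$ with the following properties:

-- the numbers $o_i=o(z_i)$ are distinct, and $w(z_1)<\dots<w(z_r)$;

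-- every $y\in Y$ equals $\sum c_iz_i$ with all $v(c_i)\geqslant0$;

-- every $z_t$ differs from some $y_t\in Y$ by a combination of $z_1,\dots,z_{t-1}$.

By the first property, $o_1,\dots,o_r$ are all the values of $o$ on $M\setminus0$. By the third one,
$$W_t:=\Wr(y_1,\dots,y_t)=\Wr(z_1,\dots,z_t).$$
By the first two properties and \eqref{eqwr}, $W_t$ has the least $w$ among the Wronskians of all $t$-tuples from $Y$. In particular, it has the least $w$ among its Galois conjugates.

{\it Step 2: the poles.} Put $R=\prod(h-P(\zeta))\in\K[h]$, where $\zeta$ runs over the $p-1$ roots of $P'$ with multiplicities. Let $h_0\in\K$ have multiplicity $\iota\geqslant0$ as a root of $R$. Expand the $x_a$ as Puiseux series in $h-h_0$ over $\K$. They have nonnegative orders, and the local monodromy permutes them with $p-\iota$ cycles.

Hence every subspace of $M$ has a basis in which all but at most $\iota$ elements are power series in $h-h_0$. In a Wronskian of size $t$, each of the exceptional columns has a pole of order at most $t-1$. Thus $R^{t-1}W_t$ and its conjugates have no poles over finite values of $h$. At $h=\infty$, the $i$-th derivative of an element of $M$ has degree at most $q/p-i$. So these conjugates have degree at most
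$$d_t=\frac{tq}p-\binom t2+(p-1)(t-1).$$

{\it Step 3: the partial sums.} Let exactly $i$ of the conjugates of $R^{t-1}W_t$ have the least possible valuation $w(R^{t-1}W_t)$. Then the $i$-th elementary symmetric function of all the conjugates has valuation $i\cdot w(R^{t-1}W_t)$. By Step 2, it is a polynomial in $\K[h]$ of degree at most $id_t$. For a nonzero polynomial, $o$ lies between 0 and the degree. Therefore $0\leqslant o(R^{t-1}W_t)\leqslant d_t$. By \eqref{eqwr}, this means that
$$\binom t2\ \leqslant\ o_1+\dots+o_t+(t-1)\,o(R)\ \leqslant\ \frac{tq}p+(p-1)(t-1).$$
Since $o(R)\geqslant0$, we get Part 1, and Part 2 for $t=1$. For $t\geqslant2$, subtract the lower bound for $t-1$ from the upper bound for $t$:
$$o_t\leqslant\frac{tq}p+(p-1)(t-1)-\binom{t-1}2=\frac{tq}p+(t-1)\Bigl(p-\frac t2\Bigr).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thup}}
By Lemma \ref{lemarc}, it suffices to bound the number $k$ in \eqref{eqarc}. We allow complex coefficients, so that constant families account for $\kappa_\C$.

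Regard $P=2G$ and $Q=F$ as polynomials over $\K$. Then $2\leqslant p\leqslant n+1$, and we take $q=m+1$. Let $M$ be spanned by the differences $F(x_a)-F(x_{a'})$, so that $r\leqslant p-1$. Two of the roots $x_a$ are given by $z=\pm h^{1/2}$. Hence $M$ contains $F^-(h^{1/2},\e)$, for which $o=k+\frac12$.

The bound of Proposition \ref{propwr}.2 increases with $t\leqslant p-1$. Therefore
$$k+\frac12\leqslant\frac{p-1}p(m+1)+\frac{(p-2)(p+1)}2\leqslant\frac n{n+1}(m+1)+\frac{n^2+n-2}2.$$
This is the required inequality. \hfill$\square$

\section{Proof of Theorem \ref{thfoci}: monodromy of the damping}\label{smon}

For fixed $m$, we apply Proposition \ref{propwr} with $P=F$. The critical point of $F$ may be degenerate, so we have to compare the dimension of a representation of the monodromy group with the number of its local eigenvalues.

\subsection{Permutation groups containing a full cycle}
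Let $\Gamma$ be a group of permutations of a $p$-element set $X$, containing a $p$-cycle. This cycle has simple spectrum on $\C^X$. So the irreducible summands of $\C^X$ are pairwise non-isomorphic and orthogonal, and every invariant subspace is a sum of some of them.

A {\it block system} is a $\Gamma$-invariant partition of $X$, the two trivial partitions included. For a block system $\mathcal B$, let $M_{\mathcal B}$ consist of the functions that are constant on its blocks, and orthogonal to every function constant on the blocks of a strictly coarser system.

\begin{theor}[Pakovich and Muzychuk, see Section 3 of \cite{PM}]\label{thPM}
Every $\Gamma$-invariant subspace of $\C^X$ defined over $\Q$ is a direct sum of some of the spaces $M_{\mathcal B}$.
\end{theor}

Fix $\tau\in\Gamma$ and a point $a\in X$ whose $\tau$-orbit has even length $j$. Let $C_j$ be the group of $j$-th roots of unity. Call $\lambda\in C_j$ {\it even} if $\lambda^{j/2}=1$, and {\it odd} otherwise. Decompose the basis vector $\delta_a\in\C^X$ into eigenvectors of $\tau$:
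$$\delta_a=\sum_{\lambda\in C_j}e_\lambda.$$

\begin{defin}
For an invariant subspace $M$ with the orthogonal projection $\pr_M$, put $\Lambda(M)=\{\lambda\mid\pr_Me_\lambda\ne0\}$. Let $\nu(M)$ be the number of odd elements of $\Lambda(M)$. The space $M$ is {\it admissible} if $\nu>0$ for each of its irreducible summands.
\end{defin}

Note that $\Lambda$ of a sum of invariant subspaces is the union of their sets $\Lambda$. Let $\omega$ be a generator of the Sylow 2-subgroup of $C_j$. It is odd.

\begin{lemma}\label{lemshift}
Assume that $\nu(M_{\mathcal B})>0$.

1) If $\lambda\in\Lambda(M_{\mathcal B})$ is even, then $\lambda\omega\in\Lambda(M_{\mathcal B})$.

2) If $p$ is a power of 2, then $\omega\in\Lambda(M_{\mathcal B})$.
\end{lemma}

\begin{proof}
Let $j'$ be the length of the $\tau$-orbit of the block containing $a$. Then $\Lambda(M_{\mathcal B})\subset C_{j'}$, so $j/j'$ is odd. Thus passing from $X$ to the set of blocks changes neither $\omega$ nor the notion of parity. So we may assume that $\mathcal B$ is the partition into points.

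Identify $X$ with $\Z/p$ so that the $p$-cycle is a translation. Every block system is then the partition into the cosets of a subgroup, and these subgroups are closed under sums and intersections. Hence the minimal nonzero ones have pairwise coprime orders $w_1,\dots,w_s$. Their sum defines a system with blocks of the form $Y=Y_1\times\dots\times Y_s$, $|Y_i|=w_i$. Here $Y_i$ is the quotient of $Y$ by the sum of all the minimal subgroups but the $i$-th, so the stabilizer of $Y$ acts on it coordinatewise. The space $M_{\mathcal B}$ consists of the functions that sum to zero along each coordinate in each block.

Let $a=(a_1,\dots,a_s)\in Y$. The projection of $\delta_a$ to $M_{\mathcal B}$ is the function $\bigotimes_i(\delta_{a_i}-1/w_i)$ supported on $Y$. Let $\ell$ be the length of the $\tau$-orbit of $Y$, and $j_i$ the length of the $\tau^\ell$-orbit of $a_i$. Then $j=\ell L$, where $L=\lcm(j_1,\dots,j_s)$. The eigenvalues of $\tau^\ell$ occurring in $\delta_{a_i}-1/w_i$ form the set
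$$\Lambda_i=C_{j_i}\ \text{ if }j_i<w_i,\qquad\Lambda_i=C_{j_i}\setminus\{1\}\ \text{ if }j_i=w_i.$$
The tensor products of the corresponding eigenvectors are linearly independent, and the blocks $Y,\tau Y,\dots,\tau^{\ell-1}Y$ are disjoint. Therefore
$$\Lambda(M_{\mathcal B})=\{\lambda\mid\lambda^\ell\in\Lambda_1\cdots\Lambda_s\}.$$
Note that $\omega^\ell$ generates the Sylow 2-subgroup of $C_L$.

1) If $L$ is odd, then $\omega^\ell=1$ and we are done. Let $L$ be even. There is at least one index $i$ with $L/j_i$ odd, and $\omega^\ell\in C_{j_i}$ for every such index. If one of them has $j_i<w_i$, then $\omega^\ell\Lambda_i=\Lambda_i$, and we are done again.

Otherwise, $w_i=j_i$ is even for every such index, so by coprimality there is only one of them. Write $\lambda^\ell=\lambda_1\cdots\lambda_s$ with factors in $\Lambda_1,\dots,\Lambda_s$. Then $\lambda_i^{L/2}=\lambda^{j/2}=1$, so $(\lambda_i\omega^\ell)^{L/2}=-1$. Thus $\lambda_i\omega^\ell\ne1$, and this element lies in $\Lambda_i$.

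2) In this case $s=1$ and $w_1$ is even. Either $\omega^\ell\ne1$, or $j_1$ is odd and hence smaller than $w_1$. In both cases $\omega^\ell\in\Lambda_1$.
\end{proof}

\begin{prop}\label{propdim}
Let $M$ be admissible.

1) We have $\dim M\leqslant\frac{2p}j\,\nu(M)$.

2) If $p\leqslant8$ and $(p,j)\ne(6,6)$, then $\dim M\leqslant\frac{2(p-1)}j\,\nu(M)$.
\end{prop}

\begin{proof}
We first reduce both parts to subspaces defined over $\Q$. For a constant $c>0$, the function $\phi=c\,\nu-\dim$ on admissible subspaces satisfies
$$\phi(M+M')+\phi(M\cap M')\leqslant\phi(M)+\phi(M').$$
So the sum of two minimizers of $\phi$ is a minimizer, and there is a largest one. Field automorphisms of $\C$ permute the irreducible summands of $\C^X$ together with the projections onto them, and preserve $\nu$. Hence the largest minimizer is invariant under these automorphisms, i.e. defined over $\Q$. It is enough to prove $\phi\geqslant0$ for this subspace, which we now call $M$. We may assume $M\ne0$.

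1) By transitivity, all diagonal entries of $\pr_M$ equal $\dim M/p$. The vectors $e_\lambda$ form an orthogonal basis of the functions supported on the $\tau$-orbit of $a$. Summing the diagonal entries over this orbit, we get
$$\frac jp\dim M=\sum_\lambda\frac{\|\pr_Me_\lambda\|^2}{\|e_\lambda\|^2}\leqslant|\Lambda(M)|.$$
By Theorem \ref{thPM} and Lemma \ref{lemshift}.1, multiplication by $\omega$ injects the even elements of $\Lambda(M)$ into the odd ones. Thus $|\Lambda(M)|\leqslant2\nu(M)$.

2) The space $M$ does not contain the constants, so $\dim M\leqslant p-1$. This settles the case $\nu(M)=j/2$. If $j$ is a power of 2, then this is the only case, because $\Lambda(M)$ is Galois invariant and all odd roots are conjugate.

There remain $j=6$, $p\in\{7,8\}$ and $\nu(M)\in\{1,2\}$. If $\nu(M)=1$, then Part 1 gives $\dim M\leqslant2\leqslant(p-1)/3$. If $\nu(M)=2$ and $p=7$, then it gives $\dim M\leqslant4=2(p-1)/3$. If $p=8$, then $-1\in\Lambda(M)$ by Lemma \ref{lemshift}.2. The other two odd roots are conjugate, so $\nu(M)\ne2$.
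\end{proof}

\subsection{Proof of Theorem \ref{thfoci}.2}
Consider a weak focus of order $k$. Put $p=\deg F\leqslant m+1$ and $q=n+1$, and write $F=u^j$ near 0. If $j$ is odd, then $k<p$ by Lemma \ref{lemswitch}. So let $j$ be even, and let $N$ be the least odd exponent in $G=\sum g_iu^i$. If $p=j=6$, then $u$ is proportional to $x$, so $N\leqslant q$ and $k\leqslant(q+3)/2$. This is within the claimed bound, so we exclude this case.

Let $X$ be the set of roots of $F(x)=h$, let $\Gamma$ be the monodromy group, and let $\tau$ be the monodromy around $h=0$. The monodromy around infinity is a $p$-cycle. Let $a$ be the root given by $u=h^{1/j}$. Consider the equivariant linear map $\pi$ on $\C^X$ sending $\delta_x$ to the algebraic function $G(x)$. Then $\pi(e_\lambda)$ is the sum of the terms $g_ih^{i/j}$ with $\exp(2\pi\sqrt{-1}\,i/j)=\lambda$. Odd $\lambda$ correspond to odd $i$.

Let $M$ be the sum of the irreducible summands of $\C^X$ that have $\nu>0$ and are not killed by $\pi$. It is admissible, and $\pi$ is injective on it. For odd $\lambda$, we have $\pi(e_\lambda)=\pi(\pr_Me_\lambda)$. Hence $M\ne0$, and $\pi(M)$ contains $\nu=\nu(M)$ functions whose orders at $h=0$ are distinct and at least $N/j$. All functions in $\pi(M)$ have nonnegative orders.

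The $\K$-span of $\pi(M)$ has the same dimension $r=\dim M$ and the same set of orders. Proposition \ref{propwr}.1 with $P=F$, $Q=G$ and $t=r$ gives
$$\frac{\nu N}j\leqslant r\Bigl(\frac qp+p-1\Bigr).$$
By Proposition \ref{propdim}, we have $r\leqslant2p\,c_m\nu/j$. Therefore $N\leqslant2c_mq+2p(p-1)$, and
$$k=\frac{N+j-3}2\leqslant c_mq+p^2.$$
This is the required inequality. \hfill$\square$

\subsection{Proof of Theorem \ref{thfoci}.1}
Put $p=m+1$ and $q=n+1$. Choose a real polynomial $P=x^2+\cdots$ of degree $p$ with $p-1$ distinct critical values. Its monodromy group is transitive and generated by transpositions, so it is the full symmetric group. Hence a polynomial is even in the local coordinate $\sqrt P$ only if it is a polynomial in $P$.

It follows that the odd parts of the real polynomials $Q=O(x^2)$ of degree at most $q$ form a space of dimension
$$d=q-1-\lfloor q/p\rfloor\geqslant\frac m{m+1}(n+1)-1.$$
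We may assume $d>0$. The orders of nonzero elements of this space are odd and at least 3, so one of them is at least $2d+1$. Fix the corresponding $Q$.

The pair $(F,G)=(Q,P)$ shows that $\kappa_\R(n,m)\geqslant d$. By Lemma \ref{lemswitch} with $j=2$, the pair $(F,G)=(P,Q+CP)$ with a large constant $C$ shows that $\kappa_\R(m,n)\geqslant d$. This proves the second inequality for $m\leqslant7$. For $m\geqslant8$, it follows from Theorem \ref{thex}.1. \hfill$\square$

\end{document}
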